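\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,cite,fullpage}
\numberwithin{equation}{section}
\newcommand{\dee}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\Var}{Var}
\newcommand{\Mpl}{M_{\mathrm{Pl}}}

\title{\bf Covariant Planck-Scale Features in Primordial Power Spectra\\ Beyond the Adiabatic Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A covariant cutoff $\Omega$ on the spectrum of the d'Alembertian adds small oscillations to the primordial power spectra. So far these have been calculated in de Sitter spacetime and carried over to realistic inflation by an adiabatic approximation. We calculate them directly on flat FLRW backgrounds with an inflationary past, without a slow-roll expansion. We give an exact formula for the bandlimited equal-time propagator that holds for every $\Omega$. For $\Omega\gg H$ we evaluate it with a proven relative error of order $H/\Omega$, uniformly in time. The phase of the oscillations is the action of a particle of mass $\Omega$ that travels from the past boundary of spacetime, and their amplitude is inversely proportional to its proper time. Power-law inflation is solved in closed form in this regime. For a Planckian cutoff and representative parameters, the adiabatic template misses the phase by many cycles and overestimates the frequency, the true value being about 15\% lower. We also prove that a cutoff which turns on smoothly over a range of order $\Omega$ suppresses the leading oscillatory term by more than any power of $H/\Omega$.
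\end{abstract}

\tableofcontents

\section{Introduction}

Any test of quantum gravity has to contend with the size of the Planck energy. Inflation narrows the gap considerably, since its Hubble scale may have been within five or six orders of magnitude of the Planck scale. This has motivated many calculations of how a natural ultraviolet (UV) cutoff would affect the cosmic microwave background (CMB); see, e.g., \cite{MB,Niemeyer,Kempf,EGKS,Danielsson}. Most of them single out a preferred frame. A covariant alternative is to restrict the path integral to fields whose d'Alembertian eigenvalues lie in $[-\Omega^2,\Omega^2]$ \cite{KCM,CKM}.

Chatwin-Davies, Kempf and Simidzija \cite{CKSletter,CKS} worked out the effect of this cutoff in de Sitter spacetime. With $\sigma=H/\Omega\ll1$ and $L=\ln(2/\sigma)$, their correction to the power spectrum at horizon crossing is
\begin{equation}\label{eq:old}
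\frac{\delta\Delta^2}{\Delta^2}\approx\mathcal C\,\frac{\sigma^{3/2}}{L}\sin\frac{L-1}{\sigma},\qquad \mathcal C=\frac2\pi(\cos1+\sin1).
\end{equation}
They made this a function of the comoving momentum $k$ by inserting the value of $H$ at which each mode crosses the horizon. They tested this adiabatic approximation on the spectrum without a cutoff and estimated its error to be below one part in a thousand. Recently, Wen, Chatwin-Davies and Kempf \cite{WCK} extended the de Sitter calculation to all $\sigma$, included the Hermitian part of the propagator, and assessed the constraining power of the CMB. They too use the adiabatic approximation, as the spectral problem was considered intractable even for power-law inflation. The entire $k$-dependence of the predicted signal therefore rests on this one step.

In the present paper, we dispense with it. The eigenfunctions of the d'Alembertian turn out not to be needed. The cutoff can be written as a contour integral over solutions of the mode equation with complex mass, and these can be controlled on a general background.

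The answer is geometric. Consider a free particle of mass $\Omega$ and comoving momentum $k$. Its physical momentum is $\kappa=k/a$ and its energy is $E=\sqrt{\Omega^2+\kappa^2}$. Followed backwards, it reaches the past boundary $t_-$ of the inflating spacetime in finite proper time \cite{BGV}. This proper time, and the particle's action relative to that of a massless particle, are
\begin{equation}\label{eq:Stau}
\tau=\int_{t_-}^{t}\frac{\Omega}{E}\,\dee t',\qquad S=\int_{t_-}^{t}(E-\kappa)\,\dee t' .
\end{equation}
We find that, at horizon crossing,
\begin{equation}\label{eq:main}
\frac{\delta\Delta^2}{\Delta^2}=\frac{\sqrt\sigma}{\Omega\tau}\Big[\mathcal C_k\cos(S+\vartheta_k)+O(\sigma_cL)\Big]+\frac{2\sigma^2}{\pi^2M_k^2}.
\end{equation}
Here $\sigma_c$ is the value of $H/\Omega$ when $\kappa=\Omega$. The numbers $\mathcal C_k$, $\vartheta_k$ and $M_k$ are read off from the ordinary massless mode function and do not depend on $\Omega$. In de Sitter spacetime, the leading term of \eqref{eq:main} is \eqref{eq:old}. In general, $S$ accumulates over the roughly $L$ e-folds before horizon crossing. Since $S\sim L/\sigma$ is large, a slight change of $H$ over that period changes the signal at leading order.

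Our tools are classical: Weyl--Titchmarsh theory \cite{Teschl} and Levinson's method of asymptotic integration \cite{Eastham}. The link between spectral oscillations and geodesics is familiar from Riemannian spectral geometry \cite{DG}. Phases of heavy fields that record the expansion history appear in the literature on primordial standard clocks \cite{Chen,CNW}. What is new here is the solution of the bandlimited problem on general backgrounds, together with its error bounds.

In Sec.~\ref{sec:pert}, we fix notation and state our assumptions. In Sec.~\ref{sec:cutoff}, we define the cutoff and give the bandlimited propagator. Sec.~\ref{sec:pred} contains the resulting predictions, and we close with a discussion in Sec.~\ref{sec:disc}. The proofs are in the appendices.

\section{Cosmological perturbations}\label{sec:pert}

\subsubsection*{Background}

We consider the metric $\dee s^2=-\dee t^2+a^2\dee\mathbf x^2$ for $t\in(t_-,\infty)$, where $t_-$ may be $-\infty$. The scale factor increases from $0$ to $\infty$, and $H=\dot a/a$ is positive and continuously differentiable. We write $\eta$ for conformal time, $N=\ln a$, $\epsilon=-\dee\ln H/\dee N$ and $\epsilon_2=\dee\ln\epsilon/\dee N$.

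\subsubsection*{Perturbations}

A Fourier mode $u$ of the curvature perturbation, or of a graviton polarization, has the action \cite{MFB}
\begin{equation}
\frac12\int\dee t\,b^2\left(\dot u^2-\kappa^2u^2\right),\qquad b^2=az^2 .
\end{equation}
Here $z\propto a\sqrt\epsilon$ for scalars and $z\propto a$ for tensors. The corresponding wave operator on $L^2(b^2\dee t)$ is
\begin{equation}
\Box_k=-b^{-2}\partial_t\,b^2\partial_t-\kappa^2 .
\end{equation}
For tensors, and for scalars when $\epsilon$ is constant, this is the d'Alembertian of the background. In general, it is the kinetic operator of the canonically normalized field $(z/a)u$ on the physical metric, so that $\Omega$ is a physical mass. We set $\beta=\dee\ln b/\dee N$, which is $3/2$ for tensors and $(3+\epsilon_2)/2$ for scalars.

For given $k$ and $\Omega$, define $t_0<t_1<t_2$ by $\kappa(t_j)=\Omega/2^j$, and let $\sigma_c=H(t_0)/\Omega$. We make three assumptions, with constants $\epsilon_0<1$ and $\beta_0<\infty$.
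\begin{enumerate}
\item[(A1)] The null energy condition holds: $\epsilon\ge0$ at all times.
\item[(A2)] The universe inflates at least until $t_2$: $\epsilon\le\epsilon_0$ for $t\le t_2$.
\item[(A3)] The function $b$ is positive, $\beta$ is continuously differentiable, and $\sup|\beta|+\Var\beta\le\beta_0$, where $\Var$ denotes total variation.
\end{enumerate}
Unless stated otherwise, constants denoted by $C$ or implied by $O(\cdot)$ depend only on $\epsilon_0$ and $\beta_0$. Neither $\epsilon$ nor $\epsilon_2$ has to be small. For tensors, (A3) is automatic, and so the background may include reheating and all later eras.

\subsubsection*{Primordial power spectra}

For a given angle $\theta$, let $\chi$ and $\psi$ be the real solutions of $\Box_ku=0$ with
\begin{equation}\label{eq:chipsi}
b\sqrt\kappa\,(\chi+i\psi)-e^{i(k\eta+\theta)}\longrightarrow0\qquad(t\to t_-).
\end{equation}
They satisfy $W(\chi,\psi)=1$, where $W(u,v)=b^2(u\dot v-\dot uv)$. The Bunch--Davies mode function is $(\chi-i\psi)/\sqrt2$, and its Feynman propagator can be written as
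\begin{equation}\label{eq:GF}
G_F=G_0-\tfrac12(\chi\otimes\psi+\psi\otimes\chi)-\tfrac i2(\chi\otimes\chi+\psi\otimes\psi),\qquad G_0(t,t')=\psi(t_<)\chi(t_>).
\end{equation}
Here $t_<$ and $t_>$ are the earlier and the later of $t,t'$. As in \cite{CKS,WCK}, the power spectrum is $\Delta^2\propto k^3|G_F(t,t)|$.

\section{Covariant ultraviolet cutoffs}\label{sec:cutoff}

\subsubsection*{Definition and implementation}

The operator $\Box_k$ needs a boundary condition at $t_-$ \cite{KCM} and none in the future. Its self-adjoint realizations are
\begin{equation}\label{eq:bc}
W(u,\psi)\big|_{t_-}=0,
\end{equation}
one for each $\theta$ modulo $\pi$. We allow any $\theta$. The realization chosen in \cite{CKS,WCK} is the one for which $\psi$ is normalizable.

Let $P$ be the spectral projector of $\Box_k$ onto $[-\Omega^2,\Omega^2]$, and let $P^\perp=1-P$. The bandlimited propagator is $G_F^\Omega=PG_FP$. Since $G_F$ is built from functions that need not be normalizable, we must say how $P^\perp$ acts on them. We use Green's identity with the term at future infinity discarded. For a generalized eigenfunction $\varphi_\lambda$, this means
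\begin{equation}\label{eq:rule}
\lambda\langle\varphi_\lambda,v\rangle=\langle\varphi_\lambda,\Box_kv\rangle+W(v,\varphi_\lambda)\big|_{t_-}.
\end{equation}
In de Sitter spacetime this is the prescription of \cite{CKS}, as we check below. Its regularization is discussed there by \cite[App.~A]{WCK}.

The rule gives $P^\perp\psi=0$. It also gives $P^\perp G_0=G_0P^\perp=\Box_k^{-1}P^\perp$, because $G_0$ is a Green function that obeys \eqref{eq:bc} in each argument. Only two quantities remain:
\begin{equation}
\xi=P^\perp\chi,\qquad D(t)=\big(\Box_k^{-1}P^\perp\big)(t,t).
\end{equation}

For nonreal $w$, let $K_w$ be the unique normalizable solution of the differential equation $\Box_kK=wK$ with $W(K_w,\psi)|_{t_-}=1$. By \eqref{eq:rule}, the spectral coefficients of $\chi$ and $K_w$ have the same numerator, and their denominators are $\lambda$ and $\lambda-w$. Hence
\begin{equation}\label{eq:xidef}
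\xi=\big(1-w_0\Box_k^{-1}\big)P^\perp K_{w_0},\qquad w_0=i\Omega^2 .
\end{equation}
This is an ordinary vector in the Hilbert space, and we take \eqref{eq:xidef} as its precise definition.

\subsubsection*{Cutoff fluctuation spectrum}

Applying $P$ to both sides of \eqref{eq:GF}, we obtain
\begin{equation}\label{eq:GOmega}
G_F^\Omega(t,t)=\xi\psi-D-\tfrac i2\big[(\chi-\xi)^2+\psi^2\big].
\end{equation}
Therefore, without approximation,
\begin{equation}\label{eq:exact}
1+\frac{\delta\Delta^2}{\Delta^2}=\frac{\sqrt{\big[(\chi-\xi)^2+\psi^2\big]^2+4(D-\xi\psi)^2}}{\chi^2+\psi^2}.
\end{equation}

\subsubsection*{General FLRW inflation}

We compute $\xi$ and $D$ in App.~\ref{app:main}, in six steps:
\begin{enumerate}
\item We diagonalize the mode equation with complex squared mass $w$, up to a coupling whose integral over all time is $O(\sigma_c)$.
\item We classify the solutions near $t_-$, which yields \eqref{eq:chipsi} and \eqref{eq:bc}.
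\item We estimate $K_w$ and the kernel $R_w(t,t')$ of $(\Box_k-w)^{-1}$.
\item We express $\xi$ and $D$ as contour integrals of $K_w$ and $R_w$.
\item We evaluate the contribution from $\lambda>\Omega^2$.
\item We show that the contribution from $\lambda<-\Omega^2$ is exponentially small.
\end{enumerate}

The first outcome is exact. Assume (A1) and (A3), and that $\epsilon\le\epsilon_0$ at sufficiently early times. Then, for every $\Omega>0$ such that $\pm\Omega^2$ are not eigenvalues,
\begin{equation}\label{eq:circle}
\xi(t)=\frac1\pi\int_0^\pi\Re K_{\Omega^2e^{i\phi}}(t)\,\dee\phi,\qquad D(t)=\frac1\pi\int_0^\pi\Re R_{\Omega^2e^{i\phi}}(t,t)\,\dee\phi .
\end{equation}
The integrals are limits of integrals over $[\delta,\pi-\delta]$, taken in $L^2$ in the case of $\xi$. Together with \eqref{eq:exact}, this reduces the cutoff problem to solving an ordinary differential equation for $w$ on a semicircle. It applies also when $\Omega\sim H$.

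The second outcome is our main result. \emph{Assume (A1)--(A3). There is a $\sigma_*>0$, depending only on $\epsilon_0$ and $\beta_0$, such that for $\sigma_c\le\sigma_*$, for every $\theta$, and for all $t\ge t_2$,}
\begin{equation}\label{eq:theorem}
\boxed{\;\xi=\frac{2}{\pi\,\Omega\tau\,b\sqrt E}\Big[\cos\Phi+O(\sigma_c)\Big],\qquad D=\frac{\arsinh(\kappa/\Omega)}{\pi\kappa b^2}\Big[1+O(\sigma_c)\Big],\;}
\end{equation}
\emph{where $\tau$ is the proper time \eqref{eq:Stau} and}
\begin{equation}\label{eq:Phi}
\Phi=k\eta+\theta+\int_{t_-}^t\Big(\sqrt{E^2-g^2}-\kappa\Big)\dee t',\qquad g=H\Big(\beta-\frac{\kappa^2}{2E^2}\Big).
\end{equation}
Omitting $g^2$ changes the phase only slightly:
\begin{equation}\label{eq:PhiS}
\Phi=k\eta+\theta+S+O\big(\sigma_c\ln(\Omega/\kappa)\big).
\end{equation}
The projector is nonlocal in time. Nevertheless, for fixed $\theta$, the expansion history after $t$ enters \eqref{eq:theorem} only through the error terms.

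\subsubsection*{Example: de Sitter inflation}

Let $a=-1/(H\eta)$. The continuum eigenfunctions $\varphi_q$ of \cite[App.~B]{CKS} have eigenvalue $H^2(q^2+\frac94)$. At early times, they and the zero mode $\chi_0\propto\chi$ used there behave as
\[
a\varphi_q\sim H\sqrt{\frac{2q\tanh\pi q}{\pi k}}\cos k\eta,\qquad a\chi_0\sim H\sqrt{\frac{6}{\pi k}}\sin k\eta .
\]
Thus $\theta=-\pi/2$, and \eqref{eq:rule} gives $\langle\varphi_q,\chi_0\rangle=-2\sqrt{3q\tanh\pi q}/[\pi(q^2+\frac94)]$. This is the overlap used in \cite{CKS,WCK}.

With $x=-k\eta$ and $Q=\Omega/H$, the integrals \eqref{eq:Stau} are
\begin{equation}
H\tau=\arsinh\frac Qx,\qquad k\eta+S=Q\arsinh\frac Qx-\sqrt{Q^2+x^2}.
\end{equation}
Also, $b\sqrt\kappa\,\chi=-(\cos x+x\sin x)/x$ and $b^2\kappa(\chi^2+\psi^2)=1+x^{-2}$. For fixed $x$ and large $Q$, we find
\begin{equation}
\frac{\delta\Delta^2}{\Delta^2}\approx\frac4\pi\,\frac{x^{3/2}(\cos x+x\sin x)}{1+x^2}\,\frac{\sin\big(Q\ln(2Q/x)-Q\big)}{Q^{3/2}\ln(2Q/x)} .
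\end{equation}
This agrees with the Bessel function expression in \cite[Sec.~3]{CKS}, and at $x=1$ it is \eqref{eq:old}. The logarithm in the denominator of \eqref{eq:old} is thus a proper time in Hubble units.

\section{Corrections to primordial power spectra}\label{sec:pred}

Following \cite{CKM,CKS,WCK}, we first evaluate the spectrum at the time $t_k$ when $\kappa=H$. We assume that $\epsilon\le\epsilon_0$ until then, and write $\sigma=H(t_k)/\Omega$ and $\epsilon_k=\epsilon(t_k)$. Define, at $t_k$,
\begin{equation}
M_k=b^2\kappa(\chi^2+\psi^2),\qquad\mathcal C_k=-\frac{4\,b\sqrt\kappa\,\chi}{\pi M_k},\qquad\vartheta_k=k\eta+\theta .
\end{equation}
Inserting \eqref{eq:theorem} into \eqref{eq:exact} then gives \eqref{eq:main}; see App.~\ref{app:crossing}. In de Sitter spacetime, $M_k=2$, $\mathcal C_k=\mathcal C$ and $\vartheta_k=-1-\pi/2$. The last term of \eqref{eq:main} comes from the Hermitian part of the propagator. It is smaller than the envelope of the oscillations, but it is independent of their rapid phase.

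The part of the phase that depends on $\Omega$ advances with $k$ at the exact rate
\begin{equation}\label{eq:freq}
\frac{\dee S}{\dee\ln k}=\int_{t_-}^{t_k}\epsilon\,(E-\kappa)\,\dee t+\frac{\epsilon_k}{1-\epsilon_k}\,\frac{\sqrt{1+\sigma^2}-\sigma}{\sigma}.
\end{equation}
The weight $E-\kappa$ is close to $\Omega$ for $\kappa\ll\Omega$ and falls off for $\kappa\gg\Omega$. The frequency therefore measures $\epsilon/H$ averaged between cutoff crossing and horizon crossing.

\subsubsection*{Power-law inflation}

Let $\epsilon\in(0,1)$ be constant, and choose the realization with normalizable $\psi$. Define
\begin{equation}\label{eq:c}
c(\mu)=\frac{\Gamma\big(1-\frac\mu2\big)\,\Gamma\big(\frac{1+\mu}2\big)}{\sqrt\pi\,(1-\mu)} .
\end{equation}
All the integrals can be done, and \eqref{eq:main} becomes
\begin{equation}\label{eq:power}
\begin{split}
\frac{\delta\Delta^2}{\Delta^2}={}&\frac{\epsilon\,\sigma^{3/2}}{1-(1-\epsilon)c(\epsilon)\sigma^\epsilon}\left[\mathcal C_k\sin\left(\frac{1-c(\epsilon)\sigma^\epsilon}{\epsilon\,\sigma}+\frac{\pi\epsilon}{2(1-\epsilon)}\right)+O(\sigma^{1-\epsilon}L)\right]\\
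&+\frac{2\sigma^2}{\pi^2M_k^2}.
\end{split}
\end{equation}
Here $\sigma\propto k^{-\epsilon/(1-\epsilon)}$. With $x=1/(1-\epsilon)$ and $\nu=x+\frac12$, the coefficients are the constants
\[
M_k=\frac{\pi x}2\big[J_\nu(x)^2+Y_\nu(x)^2\big],\qquad \mathcal C_k=-\frac{4\sqrt{\pi x/2}\;Y_\nu(x)}{\pi M_k}.
\]

As $\epsilon\to0$ at fixed $\sigma$, the leading term of \eqref{eq:power} tends to \eqref{eq:old}. This limit is not uniform in $\sigma$. For $\epsilon L\ll1$, the true phase lags behind the adiabatic one by approximately
\begin{equation}\label{eq:lag}
\frac{\epsilon}{2\sigma}\Big[(L-1)^2+1+\frac{\pi^2}6\Big].
\end{equation}
Hence \eqref{eq:old} reproduces the waveform only if $\epsilon L^2\ll\sigma$. The test in \cite[App.~C]{CKS} could not reveal this, because the spectrum without a cutoff contains no large phase.

As an illustration, take the values $\Omega=\Mpl=G^{-1/2}$, $\epsilon=0.003$ and $A_s=2.1\times10^{-9}$ from \cite{CKS}. Then $\sigma=\sqrt{\pi A_s\epsilon}\approx4.4\times10^{-6}$ and $L\approx13.0$. The lag \eqref{eq:lag} is about $5\times10^4$ radians.

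\subsubsection*{Slow-roll inflation}

For a measured tilt $n_s\approx0.966$ \cite{Planck} and small $\epsilon$, the parameter $\epsilon_2\approx1-n_s-2\epsilon$ is larger than $\epsilon$. To see its effect, take $\epsilon_2>0$ constant, with $\epsilon_2+\epsilon_k\le\frac12$. Eq.~\eqref{eq:freq} then gives
\begin{equation}\label{eq:slow}
\frac{\dee S}{\dee\ln k}=\frac{\epsilon_k}{\sigma}\left[\frac1{1-\epsilon_k}+\frac{1-c(\mu)\sigma^\mu}{\mu}+O(\sigma)\right]\quad\text{for some }\mu\in[\epsilon_2,\epsilon_2+\epsilon_k].
\end{equation}
The adiabatic approximation has $L/(1-\epsilon_k)$ in place of the bracket. For the parameters above and $\epsilon_2=0.028$, the bracket lies between about $11.0$ and $11.2$, while the adiabatic value is about $13.1$. The true frequency is thus about 15\% lower.

In a fit, a constant frequency shift would bias the inferred values of $\Omega$ and $\epsilon$. The frequency also drifts with $k$. The prefactor $\epsilon_k/\sigma$ grows at the logarithmic rate $(\epsilon_2+\epsilon_k)/(1-\epsilon_k)\approx0.03$. The parametrization $\sigma\propto k^{-\epsilon_\star}$ of \cite{CKS,WCK}, with $\epsilon_\star$ fixed at the pivot scale, gives a rate of about $0.003$.

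\subsubsection*{Evolution after horizon crossing}

Eq.~\eqref{eq:theorem} holds at all later times. As long as $b\ge b(t_k)$ and $\chi^2+\psi^2$ stays within a fixed factor of its value at $t_k$, Eq.~\eqref{eq:exact} gives
\begin{equation}\label{eq:late}
\left|\frac{\delta\Delta^2}{\Delta^2}\right|\le C\left[\frac{\sqrt\sigma}{\Omega\tau(t)}\,\frac{b(t_k)}{b(t)}+\sigma^2\,\frac{b(t_k)^4}{b(t)^4}\right],
\end{equation}
where $C$ now also depends on that factor. The oscillating part dilutes like the amplitude of a heavy field, with an additional factor $1/\tau$. For tensors it falls as $a^{-3/2}/\tau$. That the imprint fades in a closed system was observed for de Sitter spacetime in \cite{CKM}. Eq.~\eqref{eq:late} shows that it fades on every admissible background on which the mode freezes while $b$ grows.

\subsubsection*{Soft cutoffs}

Replace $P$ by $f(\Box_k)$, where $0\le f\le1$, $f=1$ for $|\lambda|\le\Omega^2$, and $f=0$ for $|\lambda|\ge4\Omega^2$. Then \eqref{eq:GOmega} holds with $\xi_f=(1-f(\Box_k))\chi$ in place of $\xi$, and with the diagonal kernel $D_f$ of $(1-f(\Box_k)^2)\Box_k^{-1}$ in place of $D$. Suppose that $f^{(n)}$ has bounded variation on $\lambda>0$, and set $V_n=\Omega^{2n}\Var f^{(n)}$. Under the assumptions of \eqref{eq:theorem}, we show in App.~\ref{app:soft} that
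\begin{equation}\label{eq:soft}
|\xi_f|\le\frac{C_n}{\Omega\tau\,b\sqrt E}\;\frac{V_n}{(\Omega\tau)^n},\qquad|D_f|\le\frac{C}{\Omega b^2}.
\end{equation}
No further smoothness of the background is needed.

For a ramp of fixed shape that extends from $\Omega$ to $\Omega+\delta\Omega$, we have $V_n\sim(\Omega/\delta\Omega)^n$. The oscillations are then suppressed by $(\tau\,\delta\Omega)^{-n}$. For a fixed smooth profile with $\delta\Omega\sim\Omega$, the term $\xi_f$ is smaller than every power of $\sigma_c$, and the correction at horizon crossing is otherwise $O(\sigma^2)$. Oscillations at order $\sigma^{3/2}/L$ require the cutoff to have structure on the scale $1/\tau\approx H/L$.

For a narrow ramp, the suppression factor can be computed. For the $C^n$ smooth step of width $\delta\Omega=BH$ in \cite[App.~D]{CKS}, it is
\begin{equation}\label{eq:form}
(2n+1)!!\,\frac{j_n(y)}{y^n},\qquad y=\tfrac12\tau\,\delta\Omega\approx\tfrac12BL,
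\end{equation}
where $j_n$ is a spherical Bessel function. The plots in that appendix suggested that the amplitude does not tend to zero as $B$ grows. Eqs.~\eqref{eq:soft} and \eqref{eq:form} show that it falls as $B^{-n-1}$.

\section{Discussion}\label{sec:disc}

\subsubsection*{Summary}

We obtained the covariantly bandlimited equal-time propagator on general inflationary backgrounds. It is given exactly by \eqref{eq:GOmega} and \eqref{eq:circle}, and for $H\ll\Omega$ by \eqref{eq:theorem}, with a controlled error. The resulting template \eqref{eq:main} retains the $\sigma^{3/2}$ scaling of \cite{CKS} during slow roll and corrects its phase and frequency. Apart from the standard mode functions, it requires only the two integrals \eqref{eq:Stau}.

\subsubsection*{Choice of state and boundary condition}

The Hermitian part of $G_F$ is half the sum of the retarded and advanced Green functions, and so it is the same in every state. The state and the angle $\theta$ are therefore separate inputs. In another homogeneous and isotropic state, the last term of \eqref{eq:GF} becomes a different quadratic form in $\chi$ and $\psi$. The cutoff still acts on it by $\chi\to\chi-\xi$, with the same $\xi$. Changing $\theta$ changes $\mathcal C_k$ and $\vartheta_k$, but not $S$ or $\tau$.

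\subsubsection*{Observational prospects}

A search for these features should use \eqref{eq:main} in place of the adiabatic template. We have made no comparison with data, and several limitations remain.

We have not computed numerical values for the constants in our error bounds. When $\Omega\sim H$, the regime emphasized in \cite{WCK}, one must use \eqref{eq:circle}, which we have not evaluated there. For scalars, (A3) excludes zeros of $z$, and so it does not cover an oscillating inflaton during reheating.

Most importantly, evaluating the spectrum at horizon crossing is a physical assumption, motivated in \cite{CKM} by decoherence, and we have not derived it. Our result shows how much depends on it. The signal decays according to \eqref{eq:late}, and $\dot\Phi\approx\Omega$, so a shift of the evaluation time by $\pi/\Omega$ reverses its sign. Since \eqref{eq:theorem} is valid at all times after $t_2$, it can serve as input for a more detailed model of that transition.

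\appendix

\section{Bandlimited fluctuations in FLRW spacetimes}\label{app:main}

Throughout, $\sigma_c$ is assumed to be sufficiently small. For \eqref{eq:circle} at an arbitrary cutoff, we apply the estimates below with a large auxiliary value of $\Omega$. This is possible because $H/\kappa\to0$ as $t\to t_-$.

\subsubsection*{Step 1: Diagonalizing the mode equation}

For the equation $\Box_ku=wu$, define
\begin{equation}
\omega=\sqrt{w+\kappa^2},\qquad g=\frac{\dee}{\dee t}\ln(b\sqrt\omega)=H\Big(\beta-\frac{\kappa^2}{2\omega^2}\Big),\qquad\gamma=\frac g\omega,\qquad\tilde\omega=\omega\sqrt{1-\gamma^2}.
\end{equation}
Substituting $u=(A+B)/(b\sqrt\omega)$ and $\dot u=i\sqrt\omega(A-B)/b$ gives
\begin{equation}\label{eq:AB}
\dot A=i\omega A+gB,\qquad\dot B=-i\omega B+gA .
\end{equation}
Now set $A=A_1\cos\alpha-B_1\sin\alpha$ and $B=A_1\sin\alpha+B_1\cos\alpha$, with $\tan2\alpha=-i\gamma$. Then
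\begin{equation}\label{eq:AB1}
\dot A_1=i\tilde\omega A_1+\dot\alpha B_1,\qquad\dot B_1=-i\tilde\omega B_1-\dot\alpha A_1 .
\end{equation}

Let $\mathcal Q$ be the set where $\Re w\ge0$, $\Im w\ge0$ and $|w|\ge\Omega^2$. On $\mathcal Q$, we have $|\omega|^2\ge\max(|w|,\kappa^2)$. Put $h=H/\max(\Omega,\kappa)$. By (A2), $h\le\sigma_ce^{(1-\epsilon_0)(N-N(t_0))}$ for $t\le t_0$. By (A1), $h=H/\Omega$ is nonincreasing for $t\ge t_0$. Differentiating $\gamma$ gives
\begin{equation}
|\gamma|\le Ch,\qquad|\dee\gamma|\le Ch\Big[\big(\epsilon+\min(1,\kappa^2/\Omega^2)\big)\dee N+|\dee\beta|\Big].
\end{equation}
Before $t_0$, we have $\int h\,\dee N\le\sigma_c/(1-\epsilon_0)$. After $t_0$, we have $\int h\epsilon\,\dee N=-\int\dee h\le\sigma_c$ and $\int h\kappa^2\Omega^{-2}\dee N\le\sigma_c/2$. Finally, $\int h|\dee\beta|\le\beta_0\sigma_c$. Hence, uniformly on $\mathcal Q$,
\begin{equation}\label{eq:alpha}
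\sup|\alpha|+\int_{t_-}^\infty|\dot\alpha|\,\dee t=O(\sigma_c).
\end{equation}

Both $|\Im g|/\Im w$ and $|\partial_wg|$ are at most $H/(2|\omega|^2)$. It follows that $\Im\tilde\omega^2=(1+O(\sigma_c^2))\Im w$ and $\partial_w\tilde\omega^2=1+O(\sigma_c^2)$. Since $\Re\tilde\omega>0$, we conclude that
\begin{equation}\label{eq:Imomega}
\Im\tilde\omega\ge\frac{\Im w}{4|\omega|},\qquad\partial_w\tilde\omega=\frac{1+O(\sigma_c^2)}{2\omega}.
\end{equation}

Define $\Phi_w=k\eta+\theta+\int_{t_-}^t(\tilde\omega-\kappa)\,\dee t'$, so that $\dot\Phi_w=\tilde\omega$ and $\Phi_{\Omega^2}=\Phi$. The integral converges, because $|\omega-\kappa|\le|w|/\kappa$, $\int_{t_-}\dee t/\kappa<\infty$, and $|\tilde\omega-\omega|\le ChH$. The last inequality and the bounds on $h$ also give \eqref{eq:PhiS}.

\subsubsection*{Step 2: Determining the self-adjoint realizations of $\Box_k$}

For any fixed $w\in\mathbb C$, including $w=0$, the transformation of Step 1 applies at sufficiently early times. There, $\alpha\to0$, $\dot\alpha$ is integrable, and $\Im\Phi_w\to0$. The pair $(e^{-i\Phi_w}A_1,e^{i\Phi_w}B_1)$ thus obeys a linear system with integrable coefficients. It has a limit $(c_+,c_-)$ at $t_-$, and each value of the limit belongs to exactly one solution.

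For $w=0$, the data $c_\pm=\frac12$ define $\chi$, and the data $c_\pm=\pm\frac1{2i}$ define $\psi$. For any $w$, direct substitution gives
\begin{equation}\label{eq:Wc}
W(u,\psi)\big|_{t_-}=c_++c_- .
\end{equation}
Every solution obeys $b^2|u|^2=O(1/\kappa)$ near $t_-$, and so it is square integrable there. Thus $t_-$ is a limit-circle endpoint. The differential inequality at the start of Step 6 exhibits a solution that is not square integrable in the future, so $t=\infty$ is a limit-point endpoint.

We use the following standard consequences \cite[Ch.~9]{Teschl}. The self-adjoint realizations are those of \eqref{eq:bc}. For nonreal $w$, there is one normalizable solution up to scale, and it violates \eqref{eq:bc}, so $K_w$ is well defined. If $\phi_w$ is the solution with the same data $c_\pm$ as $\psi$, then $R_w(t,t')=\phi_w(t_<)K_w(t_>)$. Finally, $R_w(t,t)$ is a Herglotz function of $w$. Its measure $\varrho_t$ is the spectral measure of $\Box_k$ weighted by $\varphi_\lambda(t)^2$.

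\subsubsection*{Step 3: Estimating $K_w$ and $R_w$}

Let $w\in\mathcal Q$ with $\Im w>0$. A solution of \eqref{eq:AB1} is $(A_1,B_1)=e^{i\Phi_w}(p,q)$, where
\begin{equation}
p(t)=1-\int_t^\infty\dot\alpha\,q\,\dee t',\qquad q(t)=\int_t^\infty e^{2i[\Phi_w(t')-\Phi_w(t)]}\,\dot\alpha\,p\,\dee t' .
\end{equation}
By \eqref{eq:Imomega}, the exponential has modulus at most one. By \eqref{eq:alpha}, these equations define a contraction in the supremum norm, and $p=1+O(\sigma_c)$, $q=O(\sigma_c)$. In particular, $c_++c_-=1+O(\sigma_c)$. Dividing by this number, as \eqref{eq:Wc} requires, we obtain at all times
\begin{equation}\label{eq:K}
K_w=\frac{e^{i\Phi_w}}{b\sqrt\omega}\big[1+O(\sigma_c)\big].
\end{equation}
This solution is indeed normalizable, since \eqref{eq:Imomega} gives
\begin{equation}\label{eq:Knorm}
\|K_w\|^2\le C\int\frac{e^{-2\Im\Phi_w}}{|\omega|}\,\dee t\le\frac{C}{\Im w}\int e^{-2\Im\Phi_w}\,\dee(\Im\Phi_w)\le\frac C{\Im w}.
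\end{equation}

For $\phi_w$, write instead $(A_1,B_1)=e^{-i\Phi_w}(p,q)/2i$. Then
\begin{equation}
p(t)=e^{2i\Phi_w(t)}+\int_{t_-}^te^{2i[\Phi_w(t)-\Phi_w(t')]}\,\dot\alpha\,q\,\dee t',\qquad q(t)=-1-\int_{t_-}^t\dot\alpha\,p\,\dee t' .
\end{equation}
The same argument gives $p=e^{2i\Phi_w}+O(\sigma_c)$ and $q=-1+O(\sigma_c)$. Multiplying $\phi_w$ by \eqref{eq:K}, we find
\begin{equation}\label{eq:R}
R_w(t,t)=\frac{i}{2b^2\omega}\big[1-e^{2i\Phi_w}+O(\sigma_c)\big].
\end{equation}

\subsubsection*{Step 4: Writing the projector as a contour integral}

By \eqref{eq:R}, $R_{iy}(t,t)=O(y^{-1/2})$ as $y\to\infty$. Integrating $\Im R_{iy}/y=\int\dee\varrho_t/(\lambda^2+y^2)$ over $y\ge1$ shows that $\int\dee\varrho_t/(1+|\lambda|)<\infty$. The Herglotz representation therefore needs no subtraction, and
\begin{equation}\label{eq:herglotz}
R_w(t,t)=\int\frac{\dee\varrho_t(\lambda)}{\lambda-w},\qquad D(t)=\int_{|\lambda|>\Omega^2}\frac{\dee\varrho_t(\lambda)}\lambda .
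\end{equation}
Next, $K_w-K_{w_0}$ obeys \eqref{eq:bc}, and $(\Box_k-w)(K_w-K_{w_0})=(w-w_0)K_{w_0}$. Hence
\begin{equation}\label{eq:resolvent}
K_w=\frac{\Box_k-w_0}{\Box_k-w}K_{w_0},\qquad K_{\bar w}=\overline{K_w}.
\end{equation}
In particular, $K_w(t)$ is analytic in $w$ off the real axis.

For real $\lambda\ne\pm\Lambda$, with $\Lambda>0$ and $\Theta$ the step function,
\begin{align}
\frac1\pi\int_0^\pi\Re\frac{\dee\phi}{\lambda-\Lambda e^{i\phi}}&=\frac{\Theta(|\lambda|-\Lambda)}{\lambda},\label{eq:id1}\\
\frac1\pi\int_0^\infty\Re\frac{\dee s}{(1+is)\big(\lambda-\Lambda(1+is)\big)}&=\frac{\Theta(\lambda-\Lambda)}\lambda .\label{eq:id2}
\end{align}
With $d=\lambda/\Lambda-1$, the two integrands are
\[
\frac1{2\lambda}\left[1+\frac{\lambda^2-\Lambda^2}{|\lambda-\Lambda e^{i\phi}|^2}\right]\qquad\text{and}\qquad\frac1\lambda\left[\frac1{1+s^2}+\frac d{d^2+s^2}\right].
\]
These are sums of Poisson kernels, which proves both identities. It also shows that the integrals over any subinterval are bounded by $C/(\Lambda+|\lambda|)$; for $|\lambda|\le\Lambda/2$ this bound is immediate from the original integrands.

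We may therefore use dominated convergence in \eqref{eq:herglotz}, and bounded convergence in the functional calculus in \eqref{eq:resolvent}. With $\Lambda=\Omega^2$, Eq.~\eqref{eq:id1} gives \eqref{eq:circle}.

Now write $\xi=\xi_++\xi_-$ and $D=D_++D_-$ for the contributions from $\lambda>\Omega^2$ and $\lambda<-\Omega^2$. No $\Lambda\ge\Omega^2$ is an eigenvalue, because \eqref{eq:R} stays bounded as $w\to\Lambda$. Eq.~\eqref{eq:id2} thus gives
\begin{equation}\label{eq:line}
\xi_+=\frac1\pi\Re\int_0^\infty\frac{K_w\,\dee s}{1+is},\qquad D_+=\frac1\pi\Re\int_0^\infty\frac{R_w(t,t)\,\dee s}{1+is},\qquad w=\Omega^2(1+is).
\end{equation}
By \eqref{eq:K} and \eqref{eq:decay} below, the first integral converges locally uniformly in $t$. The identity for $\xi_+$ therefore holds pointwise.

\subsubsection*{Step 5: Evaluating the contribution from $\lambda>\Omega^2$}

Let $t\ge t_2$, $T=\Omega\tau$ and $\ell=\Omega(t-t_1)$. Before $t_0$, we have $H\ge H(t_0)$ and $E\ge\kappa$, so $\tau(t_0)\le1/H(t_0)$. Between $t_0$ and $t_2$, we have $H(t_0)/4\le H\le H(t_0)$. After $t_0$, we have $\Omega\le E\le\sqrt2\,\Omega$. Consequently,
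\begin{equation}\label{eq:T}
\ell\ge\frac{\ln2}{\sigma_c},\qquad\frac{\ell}{\sqrt2}\le T\le C\ell .
\end{equation}

On the line in \eqref{eq:line}, $E^2\le|\omega|^2\le E^2(1+s)$ and $\omega^{-1}=E^{-1}(1+O(s))$. Integrating \eqref{eq:Imomega} over time, we obtain
\begin{equation}\label{eq:decay}
\Im\Phi_w\ge\frac{Ts}{4\sqrt{1+s}},\qquad i(\Phi_w-\Phi)=-\frac{Ts}2\big[1+O(\sigma_c^2+s)\big].
\end{equation}
Put $m(s)=\exp[-Ts/(4\sqrt{1+s})]$. For $T\ge1$, its moments satisfy $\int_0^\infty s^jm\,\dee s=O(T^{-j-1})$ for each $j$. The inequality $|e^X-e^Y|\le|X-Y|\max(|e^X|,|e^Y|)$ gives
\[
\big|e^{i(\Phi_w-\Phi)}-e^{-Ts/2}\big|\le CTs(\sigma_c^2+s)\,m(s).
\]
The factor $\sqrt{E/\omega}/(1+is)$ equals $1+O(s)$ and has modulus at most one. Using \eqref{eq:K}, we therefore have
\begin{equation}
\int_0^\infty\frac{K_w\,\dee s}{1+is}=\frac{e^{i\Phi}}{b\sqrt E}\left[\frac2T+O\Big(\frac{\sigma_c}T+\frac1{T^2}\Big)\right].
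\end{equation}
Since $1/T=O(\sigma_c)$, this is the first formula in \eqref{eq:theorem}, with $\xi_+$ in place of $\xi$.

Next, insert \eqref{eq:R} into \eqref{eq:line}. The term $e^{2i\Phi_w}$ contributes $O(1/(b^2\Omega T))$. The error term contributes $O(\sigma_c/(b^2\Omega))$, because $|\omega|\ge\Omega(1+s^2)^{1/4}$. In the remaining term, we rotate the contour onto the real axis:
\begin{equation}
\frac1{2\pi b^2}\int_{\Omega^2}^\infty\frac{\dee w}{w\sqrt{w+\kappa^2}}=\frac{\arsinh(\kappa/\Omega)}{\pi\kappa b^2}.
\end{equation}
For $\kappa\le\Omega/4$, this is comparable to $1/(b^2\Omega)$. We obtain the second formula in \eqref{eq:theorem}, with $D_+$ in place of $D$.

\subsubsection*{Step 6: Bounding the contribution from $\lambda<-\Omega^2$}

Let $u$ be a nonzero real solution for $\lambda=-\mu^2$, with $\mu\ge\Omega$. The function $r=\dot u/u$ obeys
\begin{equation}
\dot r=\mu^2-\kappa^2-r^2-2\beta Hr .
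\end{equation}
For $t\ge t_1$, we have $\kappa\le\mu/2$ and $|\beta|H\le\beta_0\sigma_c\mu$. Hence $\dot r\ge\mu^2/4$ whenever $|r|\le2\mu/3$. If $u$ vanishes at some $t\ge t_1$, or if $r\ge-2\mu/3$ at such a time, then eventually $r\ge2\mu/3$ forever. In that case $|bu|$ grows exponentially. A normalizable solution must therefore have $r<-2\mu/3$ on $[t_1,\infty)$, and so
\begin{equation}\label{eq:agmon}
|bu|(t)\le|bu|(t_1)\,e^{-\mu(t-t_1)/2}.
\end{equation}

The essential spectrum of $\Box_k$ is the union of those of its restrictions to $(t_-,t_1)$ and $(t_1,\infty)$ \cite[Ch.~9]{Teschl}. The first is empty, since its endpoints are limit-circle and regular. With a Dirichlet condition at $t_1$, the second restriction is bounded below by $-\Omega^2/4$. The spectrum below $-\Omega^2$ thus consists of eigenvalues $\lambda_n=-\mu_n^2$, with orthonormal eigenfunctions $\varphi_n$.

From \eqref{eq:herglotz} and \eqref{eq:R},
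\begin{equation}
\sum_n\frac{\varphi_n(t_1)^2}{\mu_n^4+\Omega^4}\le\frac{\Im R_{w_0}(t_1,t_1)}{\Omega^2}\le\frac{C}{b(t_1)^2\,\Omega^3}.
\end{equation}
For $\ell\ge4$, the function $(\mu^4+\Omega^4)e^{-\mu(t-t_1)}$ decreases for $\mu\ge\Omega$. Together with \eqref{eq:agmon}, this gives $b(t)^2\sum_n\varphi_n(t)^2\le C\Omega e^{-\ell}$. By \eqref{eq:xidef} and \eqref{eq:Knorm}, $\|\xi_-\|\le\sqrt2\|K_{w_0}\|\le C/\Omega$. Applying the Cauchy--Schwarz inequality to the expansion of $\xi_-$, and using \eqref{eq:herglotz} for $D_-$, we find
\begin{equation}\label{eq:neg}
|\xi_-|\le\frac{Ce^{-\ell/2}}{b\sqrt\Omega},\qquad|D_-|\le\frac{Ce^{-\ell}}{b^2\Omega}.
\end{equation}
By \eqref{eq:T}, $e^{-\ell/2}$ is smaller than any power of $1/T$. Both terms are therefore within the errors in \eqref{eq:theorem}, which completes its proof.

\section{The signal at horizon crossing}\label{app:crossing}

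We first check that $M_k$ is bounded above and below. For $w=0$, consider the solution $\chi+i\psi$, for which $M_k=|A+B|^2$. Until $H/\kappa$ reaches a small fixed value, the argument of Step 1 bounds $A$ and $B$. Only $O(1)$ e-folds then remain before $t_k$, and Gronwall's inequality applied to \eqref{eq:AB} keeps them bounded. Since $|A|^2-|B|^2=1$ is conserved, we also have $|A+B|\ge(|A|+|B|)^{-1}\ge1/C$.

Now let $\mathcal A=\sqrt\sigma/T$. The right side of \eqref{eq:exact} is $\sqrt{(1+q)^2+d^2}$, where \eqref{eq:theorem} gives
\[
q=\frac{\xi^2-2\chi\xi}{\chi^2+\psi^2}=\mathcal A\big[\mathcal C_k\cos\Phi+O(\sigma_c)\big],\qquad d=\frac{2(D-\xi\psi)}{\chi^2+\psi^2}=\frac{2\sigma}{\pi M_k}+O(\sigma\sigma_c+\mathcal A).
\]
The square root equals $1+q+d^2/2+O(|q|d^2+d^4)$. Since $H\ge H(t_k)$ before $t_k$, we have $\sigma\le\sigma_c$ and $T\le\arsinh(1/\sigma)/\sigma$. Hence $\sigma^2=O(\mathcal AL)$, and all the error terms are $O(\sigma_cL\mathcal A)$. With \eqref{eq:PhiS}, this proves \eqref{eq:main}. At later times, the envelope of $q$ acquires the factor $b(t_k)/b$ and the leading term of $d$ acquires its square, which gives \eqref{eq:late}.

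To compute the frequency, let $U(y)=\sqrt{1+y^2}-y$ and change variables to $y=\kappa/\Omega$:
\begin{equation}
S=\Omega\int_\sigma^\infty\frac{U(y)}{H}\frac{\dee y}y,\qquad H\text{ evaluated at }N=\ln\frac{k}{\Omega y}.
\end{equation}
At fixed $y$, we have $\partial H^{-1}/\partial\ln k=\epsilon/H$. Also, $\dee\ln\sigma/\dee\ln k=-\epsilon_k/(1-\epsilon_k)$. This gives \eqref{eq:freq}.

For $0<\mu<1$, integration by parts and the substitution $y=\sinh v$ give
\[
\int_0^\infty\frac{1-U(y)}{y^{1+\mu}}\,\dee y=\frac1\mu\int_0^\infty\frac{e^{-v}\,\dee v}{(\sinh v)^\mu}=\frac{2^{\mu-1}}{\mu}\,\mathrm B\Big(\frac{1+\mu}2,1-\mu\Big)=\frac{c(\mu)}\mu .
\]
Since $U=1-y+O(y^2)$, it follows that
\begin{equation}\label{eq:I}
I(\mu)\equiv\sigma^\mu\int_\sigma^\infty\frac{U(y)}{y^{1+\mu}}\,\dee y=\frac{1-c(\mu)\sigma^\mu}\mu+\frac\sigma{1-\mu}+O(\sigma^2).
\end{equation}

In power-law inflation, $H=H(t_k)(y/\sigma)^\epsilon$. Thus $\sigma_c=\sigma^{1-\epsilon}$ and $S=I(\epsilon)/\sigma$. The identity $(1+y^2)^{-1/2}=U-yU'$ gives
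\[
T=\frac{(1-\epsilon)I(\epsilon)+U(\sigma)}{\sigma}=\frac{1-(1-\epsilon)c(\epsilon)\sigma^\epsilon}{\epsilon\sigma}+O(\sigma).
\]
With $\eta=0$ at future infinity, the normalizable zero mode and its partner are given by
\[
b\sqrt\kappa\,(\psi,\chi)=\sqrt{-\pi k\eta/2}\,\big(J_\nu(-k\eta),Y_\nu(-k\eta)\big).
\]
Their asymptotics fix $\theta=\pi+\pi/(2(1-\epsilon))$, and at crossing $k\eta=-1/(1-\epsilon)$. Substituting these into \eqref{eq:main} gives \eqref{eq:power}. The expansion
\[
\ln\big(c(\mu)\sigma^\mu\big)=-\mu(L-1)+\tfrac12\mu^2\big(1+\pi^2/6\big)+O(\mu^3)
\]
gives \eqref{eq:lag} and the numbers quoted in Sec.~\ref{sec:pred}.

For constant $\epsilon_2>0$ and $y\ge\sigma$, we have $\epsilon=\epsilon_k(\sigma/y)^{\epsilon_2}$ and $1\le H/H(t_k)\le(y/\sigma)^{\epsilon_k}$. The integral in \eqref{eq:freq} therefore lies between $\epsilon_kI(\epsilon_2+\epsilon_k)/\sigma$ and $\epsilon_kI(\epsilon_2)/\sigma$. Since $I$ is continuous, \eqref{eq:slow} follows.

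\section{Soft cutoffs}\label{app:soft}

Because $0\le1-f\le1$, the bounds \eqref{eq:neg} also hold for the negative spectrum of a soft cutoff. The positive spectrum contributes at most $D_+$ to $D_f$. This proves the second bound in \eqref{eq:soft}.

For $\Lambda\in[\Omega^2,4\Omega^2]$ and $j\ge1$, define
\begin{equation}
F_j(\Lambda)=\frac1{(j-1)!}\int_0^\infty(iy)^{j-1}\,\frac{K_{\Lambda+iy}(t)}{\Lambda+iy}\,i\,\dee y .
\end{equation}
With $y=\Omega^2s$, we have $|\omega|^2\le E^2(4+s)$ on this line. Eq.~\eqref{eq:Imomega} then gives $\Im\Phi_w\ge Ts/(4\sqrt{4+s})$, and \eqref{eq:K} gives
\begin{equation}
|F_j|\le\frac{C_j\,\Omega^{2j-2}}{b\sqrt E\;T^j}.
\end{equation}
Since $K_w/w$ is analytic, an integration by parts in $y$ shows that $F_{j+1}'=-F_j$. Differentiation under the integral is justified near $y=0$ by Cauchy's estimate, because $K_w$ is bounded there.

For $\lambda>0$, we have $1-f(\lambda)=-\int\Theta(\lambda-\Lambda)\,\dee f(\Lambda)$. By \eqref{eq:id2}, the contribution of the positive spectrum to $\xi_f$ is therefore
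\begin{equation}
-\frac1\pi\Im\int F_1\,\dee f=-\frac1\pi\Im\int F_{n+1}\,\dee f^{(n)},
\end{equation}
where we integrated by parts $n$ times. This obeys the first bound in \eqref{eq:soft}. Since $V_0\ge1$ and $V_j\le3V_{j+1}$, we have $V_n\ge3^{-n}$. The exponentially small term \eqref{eq:neg} therefore obeys the same bound.

Finally, let $f$ be even and monotone in $|\lambda|$, with its ramp between $\Omega$ and $\Omega+\delta\Omega$. Then $\xi_f$ is the average of $\xi$ over sharp cutoffs $\Omega'$ in this interval, with respect to a probability measure $\dee p(\Omega')$. Eq.~\eqref{eq:theorem} applies to each of them, with a value of $\sigma_c$ no larger than that at $\Omega$. By \eqref{eq:Imomega}, $\partial\Phi/\partial\Omega'=\tau[1+O(\sigma_c^2+\delta\Omega/\Omega)]$. Hence
\begin{equation}
\xi_f=\frac{2}{\pi Tb\sqrt E}\left\{\Re\Big[e^{i\Phi}\int e^{i(\Omega'-\Omega)\tau}\dee p\Big]+O\Big(\sigma_c+(1+\tau\,\delta\Omega)\Big(\sigma_c^2+\frac{\delta\Omega}\Omega\Big)\Big)\right\}.
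\end{equation}
For the $C^n$ smooth step, $\dee p\propto[v(1-v)]^n\dee v$ with $v=(\Omega'-\Omega)/\delta\Omega$. Poisson's integral for $j_n$ then shows that the integral above is $e^{iy}$ times the factor \eqref{eq:form}.

\end{document}
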